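\documentclass[11pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Thermodynamic formalism for coarse expanding systems: a short proof]
{A short proof of the thermodynamic formalism for coarse expanding dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Das, Przytycki, Tiozzo, Urba\'nski and Zdunik
that a H\"older potential on the repellor of a weakly coarse expanding system has exactly
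one equilibrium state, together with its statistical laws and the cohomological criteria
for zero variance and for equality of equilibrium states. The argument does not depend on
whether critical points are periodic. It therefore proves both of their main theorems at
once, and allows periodic critical points on spaces other than the $2$-sphere.
\end{abstract}

\maketitle

\section{Introduction}

Equilibrium states of H\"older potentials on the full shift have been well understood
since the work of Sinai, Ruelle and Bowen (see \cite{bowen}, \cite{PP}, \cite{PU}). To
carry this theory over to another system by a symbolic coding, one has to know that the
coding loses no entropy. This is automatic for finite-to-one codings, but in the presence
of critical points the fibers may be large.

Branched covers which expand in spite of their critical points were studied by
Ha\"issinsky--Pilgrim \cite{HP} and Bonk--Meyer \cite{BM}, who constructed their measures
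of maximal entropy. Li \cite{li-book} treated H\"older potentials for expanding Thurston
maps by means of transfer operators. Das, Przytycki, Tiozzo, Urba\'nski and Zdunik
\cite{DPTUZ} then introduced the larger class of \emph{weakly coarse expanding} systems
(the definitions are recalled in Section \ref{S:def}) and studied it through a coding by
the full shift. They report that Ha\"issinsky independently obtained a similar result,
which we have not seen. For further large deviation results, see Li--Zheng \cite{LiZheng}.

The purpose of this paper is to give a short proof of the following statement.

\begin{theorem} \label{T:main}
Let $X$ be the repellor of a weakly coarse expanding system $f : W_1 \to W_0$, endowed
with an exponentially contracting metric $\rho$ which induces its topology. Let
$\varphi, \psi, \varphi_1, \varphi_2 : (X, \rho) \to \R$ be H\"older continuous.
\begin{enumerate}
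\item The potential $\varphi$ has exactly one equilibrium state $\mu_\varphi$.
\item[] Write $\underline{\psi} := \psi - \int \psi \, d\mu_\varphi$ and
$S_n \psi := \sum_{k=0}^{n-1} \psi \circ f^k$. The limit
$$\sigma^2 := \lim_{n \to \infty} \frac1n \int (S_n \underline{\psi})^2 \, d\mu_\varphi$$
exists and is finite, and the following statements hold.
\item (Central Limit Theorem) Under $\mu_\varphi$, the functions
$S_n \underline{\psi} / \sqrt{n}$ converge in law to the centered Gaussian of variance
$\sigma^2$. For $\sigma = 0$, this means that they converge to $0$ in probability.
\item (Law of Iterated Logarithm) $\mu_\varphi$-almost everywhere,
$$\limsup_{n \to \infty} \frac{S_n \underline{\psi}}{\sqrt{n \log \log n}} = \sqrt{2 \sigma^2}.$$
\item (Exponential Decay of Correlations) Fix a H\"older exponent $\beta$. There are
$\alpha > 0$ and $C \geq 0$ such that
$$\left| \int \psi \cdot (\chi \circ f^n) \, d\mu_\varphi
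- \int \psi \, d\mu_\varphi \int \chi \, d\mu_\varphi \right|
\leq C e^{-n\alpha} \Vert \underline{\chi} \Vert_1 \Vert \underline{\psi} \Vert_\beta$$
for all $\beta$-H\"older $\psi$, all $\chi \in L^1(\mu_\varphi)$ and all $n \geq 0$. Here
$\Vert \cdot \Vert_\beta$ is the $\beta$-H\"older norm.
\item (Large Deviations) Let $t \in \R$ and $a_t := \int \psi \, d\mu_{\varphi + t\psi}$. Then
$$\lim_{n \to \infty} \frac1n \log \mu_\varphi \big( \{ \sgn(t) S_n \psi \geq \sgn(t) \, n a_t \} \big)
= - t a_t + P_{top}(\varphi + t\psi) - P_{top}(\varphi).$$
\item We have $\sigma = 0$ exactly when $\underline{\psi} = u \circ f - u$ for some
continuous $u : X \to \R$.
\item We have $\mu_{\varphi_1} = \mu_{\varphi_2}$ exactly when
$\varphi_1 - \varphi_2 = u \circ f - u + K$ for some continuous $u : X \to \R$ and some
$K \in \R$.
\end{enumerate}
Every function $u$ as in \textup{(6)} or \textup{(7)} is H\"older continuous for every
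visual metric.
\end{theorem}

With the additional hypothesis that no critical point is periodic, this is
\cite[Theorem 1.1]{DPTUZ}. With the additional hypothesis that $W_0$ is an open subset of
the $2$-sphere, it is \cite[Theorem 1.2]{DPTUZ}. We need neither hypothesis.

We keep the general plan of \cite{DPTUZ}. Przytycki's geometric coding tree
(\cite{Feliks}, \cite{PUZ}) gives a semiconjugacy $\pi$ from the shift on $d = \deg f$
symbols onto $X$. The equilibrium state is pushed forward by $\pi$, and its uniqueness is
proved by lifting invariant measures. In \cite{DPTUZ}, entropy is controlled by estimating
how often orbits come near the critical set, which shows that all fibers of $\pi$ have
zero entropy. This fails at a periodic critical point, so on the sphere such points and
their preimages are blown up to circles, and a new expanding system with a new metric is
constructed. Claims (6) and (7) are obtained there from a closing lemma.

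All three of these steps can be replaced by one identity: the preimages of a point are
obtained by prefixing a symbol to any one of its codes,
\begin{equation} \label{E:key}
f^{-1}(\pi(\omega)) = \{ \pi(1\omega), \dots, \pi(d\omega) \}.
\end{equation}
If $\pi(\omega)$ is not a branch value, the left side has $d$ elements, so the points on
the right are distinct. Hence the first symbol of a code can be read off from the point
it encodes and the remaining symbols. It follows that $\pi$ preserves the entropy of every
measure whose image has no atoms, and these are the only measures for which we need it.
The same identity gives a formula which brings a solution of the cohomological equation
down from the shift to $X$.

Both uses of \eqref{E:key} have precedents. Bounding entropy from below by conditioning
on the future is Rokhlin's inequality \cite{Rokhlin}; see \cite[Section 3.4]{HP} for such
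arguments, in terms of Jacobians, for the measure of maximal entropy. Factor maps which
are injective on sets of preimages are the \emph{tree adapted} maps of Hoffman--Rudolph
\cite{HR}. Our formula for $u$ is an iteration of Bousch's operator \cite{Bousch}, which
Li--Zhang \cite{LiZhang} used to prove a Liv\v{s}ic theorem for expanding Thurston maps.

Apart from textbook topology and entropy theory, we use only the classical theorem for the
full shift (Theorem \ref{T:shift}), which is also the starting point of \cite{DPTUZ}, the
fact that finite branched covers are open, closed and proper, and the definition of visual
metrics. No result of \cite{DPTUZ} is used.

\smallskip
Section \ref{S:def} contains the definitions and the construction of $\pi$, including
\eqref{E:key}. Section \ref{S:entropy} deals with entropy. Claims (1)--(5) are proved in
Section \ref{S:eq}, and the remaining ones in Section \ref{S:cohom}.

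\section{Definitions and coding} \label{S:def}

The setting is that of \cite{DPTUZ}, which in turn is based on \cite{HP}.

\subsection{Finite branched coverings}

Let $W_0$ and $W_1$ be locally compact, locally connected Hausdorff spaces, with $W_1$
open and relatively compact in $W_0$. Both are assumed to be \emph{strongly path
connected}: the complement of any countable subset is path connected.

The \emph{degree} $d$ of a continuous map $f : W_1 \to W_0$ is the supremum of the
cardinalities of its fibers. The \emph{local degree} $\deg(f; y)$ is the least degree of
the restriction of $f$ to an open neighborhood of $y$, and we call it the multiplicity of
$y$. The map $f$ is a \emph{finite branched cover} if $d < \infty$ and, counting with
multiplicity,
\begin{itemize}
\item each point of $W_0$ has $d$ preimages;
\item for each $y \in W_1$ there are compact neighborhoods $A$ of $y$ and $B$ of $f(y)$
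such that each point of $B$ has $\deg(f; y)$ preimages in $A$.
\end{itemize}
Points of multiplicity greater than $1$ are \emph{critical}, and their images form the
set $V_f$ of \emph{branch values}.

A finite branched cover is open, closed, proper and onto \cite[Lemma 2.1.2]{HP}. We note
three consequences.
\begin{itemize}
\item[(F1)] Over $W_0 \setminus V_f$, the map $f$ is a covering with $d$ sheets. Indeed,
the $d$ preimages of a point outside $V_f$ have disjoint open neighborhoods $O_i$ on which
$f$ is injective, and the open set $\bigcap_i f(O_i)$ is evenly covered.
\item[(F2)] If $U \subseteq W_0$ is open and connected, then $f^n$ maps each component of
$f^{-n}(U)$ onto $U$. Indeed, the component is open and closed in $f^{-n}(U)$, and the map
$f^n : f^{-n}(U) \to U$ is open and closed.
\item[(F3)] The \emph{repellor} $X := \bigcap_{n \geq 0} f^{-n}(W_1)$, which satisfies
$f^{-1}(X) = X$, is the intersection of the decreasing sequence of non-empty compact sets
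$f^{-n}(\overline{W_1})$. So $X$ is compact and non-empty, and each neighborhood of $X$
contains the domain of $f^n$ for all large $n$.
\end{itemize}

\subsection{Weakly coarse expanding systems}

Let $\cU_0$ be a finite cover of $X$ by connected open subsets of $W_1$ which meet $X$.
Denote by $\cU_n$ the family of all components of the sets $f^{-n}(U)$, $U \in \cU_0$.
Thus a connected set whose image under $f^n$ lies in an element of $\cU_m$ is itself
contained in an element of $\cU_{m+n}$.

\begin{definition}
A finite branched cover $f : W_1 \to W_0$ of degree $d \geq 2$ is \emph{weakly coarse
expanding} if it has finitely many critical points, $X$ has more than one point, and for
some cover $\cU_0$ as above the following axioms hold.
\begin{itemize}
\item[] \textup{[Expansion]} Given a cover of $X$ by open subsets of $W_0$, for all large
$n$ every element of $\cU_n$ lies in a member of that cover.
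\item[] \textup{[Irreducibility]} Every non-empty relatively open subset of $X$ is mapped
onto $X$ by some iterate of $f$.
\end{itemize}
\end{definition}

From now on we fix such $f$ and $\cU_0$. By [Irreducibility], the compact space $X$ has no
isolated points, so it is uncountable.

\subsection{Exponentially contracting metrics}

We also fix a metric $\rho$ on $X$ which induces its topology and is \emph{exponentially
contracting}: there are $C_0 > 0$ and $0 < \theta < 1$ with
\begin{equation} \label{E:contr}
\diam_\rho (U \cap X) \leq C_0 \theta^n \qquad \text{for all } n \geq 0,\ U \in \cU_n.
\end{equation}
(If such a bound holds for the pullbacks of another cover, then it holds for those of
$\cU_0$, because some $\cU_N$ refines the other cover.) Visual metrics are needed only in
Section \ref{S:cohom} and are recalled there.

\subsection{Equilibrium states}

For a continuous self-map of a compact metric space and a continuous potential $\varphi$,
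the \emph{pressure} $P_{top}(\varphi)$ is the supremum of $h_\mu + \int \varphi \, d\mu$
over all invariant Borel probability measures $\mu$, where $h_\mu$ is the entropy. An
\emph{equilibrium state} is a measure attaining the supremum.

Let $\Sigma$ be the space of sequences $\omega = \omega_1 \omega_2 \dots$ of symbols from
$\{1, \dots, d\}$, with the metric $2^{-\min \{ k \,:\, \omega_k \neq \omega'_k \}}$, and
let $T : \Sigma \to \Sigma$ be the shift. We write $\omega|n := \omega_1 \dots \omega_n$,
denote the length of a finite word $a$ by $|a|$, and denote concatenation by
juxtaposition. The following is classical.

\begin{theorem} \label{T:shift}
Claims \textup{(1)--(7)} of Theorem \ref{T:main}, including the existence of $\sigma^2$,
hold for $T : \Sigma \to \Sigma$ in place of $f : X \to X$. The equilibrium state of a
H\"older potential on $\Sigma$ is mixing and positive on non-empty open sets.
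\end{theorem}

For (1), (7) and the last sentence see \cite[Chapter 1]{bowen} and \cite[Chapter 3]{PP}.
For $\sigma^2$ and (6) see \cite[Chapter 4]{PP}; for (2) and (3),
\cite[Theorem 5.7.1]{PU}; for (4), \cite[Theorem 5.4.9]{PU}; and for (5), \cite{DK}.

Claim (5) is often stated only for $t \neq 0$ and $\sigma > 0$, but the other cases are
elementary. For $t = 0$ both sides vanish. If $\sigma = 0$, then the right side vanishes
by (6), and the event has the form $\{ v \circ T^n \geq v \}$ with $v$ continuous. For a
median $c$ of $v$, this event contains $\{ v \leq c \} \cap T^{-n} \{ v \geq c \}$, whose
measure has a limit of at least $1/4$ by mixing. So the left side vanishes too.

\subsection{The geometric coding tree}

Let $P \subset W_0$ be the countable set formed by the branch values and all their forward
images, as far as these are defined. Then $f^{-1}(W_0 \setminus P) \subseteq W_0 \setminus P$.
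An \emph{$n$-lift} of a path $\gamma : [0,1] \to W_0 \setminus P$ is a path
$\widetilde\gamma$ with $f^n \circ \widetilde\gamma = \gamma$. By (F1), exactly one
$n$-lift starts at each of the $d^n$ points of $f^{-n}(\gamma(0))$, and exactly one ends
at each point of $f^{-n}(\gamma(1))$.

\begin{lemma} \label{L:shrink}
Let $\gamma$ be a path in $W_0 \setminus P$ starting in $X$. There is $N$ such that, for
all $n \geq 0$, every $(N+n)$-lift of $\gamma$ lies in an element of $\cU_n$.
\end{lemma}

\begin{proof}
Since paths are connected, it suffices to treat $n = 0$. Write
$\cU_0 = \{ U_1, \dots, U_r \}$. By (F3) there is $m$ such that all $m$-lifts of $\gamma$
lie in $U_1 \cup \dots \cup U_r$. There are finitely many of them, so we can cut $[0,1]$
into $k$ closed intervals, each of which is sent by each $m$-lift into an element of
$\cU_0$. Then, for every $l$, each of these intervals is sent by each $(m+l)$-lift into an
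element of $\cU_l$.

Take continuous functions $g_1, \dots, g_r : W_0 \to [0,1]$ such that $g_s$ vanishes
outside $U_s$ and $\sum_s g_s = 1$ on $X$. The open sets on which every $g_s$ oscillates
by at most $1/(2kr)$ cover $X$. By [Expansion], for some $l$ each element of $\cU_l$ is
such a set. Put $N := m + l$. Along an $N$-lift, every $g_s$ oscillates by at most
$1/(2r)$. The lift starts at a point of $X$, where some $g_s$ is at least $1/r$. This
$g_s$ is then positive along the whole lift, which therefore lies in $U_s$.
\end{proof}

The map in the next proposition is the one used in \cite{Feliks} and \cite{DPTUZ}.

\begin{proposition} \label{P:coding}
There is a H\"older continuous surjection $\pi : \Sigma \to X$ which satisfies
\eqref{E:key} for every $\omega \in \Sigma$. In particular, $f \circ \pi = \pi \circ T$.
\end{proposition}

\begin{proof}
As $X$ is uncountable, we can choose $w \in X \setminus P$. Join $w$ to its $d$ preimages
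by paths $\gamma_1, \dots, \gamma_d$ in $W_0 \setminus P$. We attach to each finite word
$a$ a point $z(a) \in f^{-|a|}(w) \subseteq X$ as follows. Set $z(\emptyset) := w$. Given
$z(a)$ and a symbol $j$, let $e(a, j)$ be the $|a|$-lift of $\gamma_j$ starting at $z(a)$,
and let $z(aj)$ be its endpoint. Then
\begin{equation} \label{E:finite}
f^{-1}(z(a)) = \{ z(1a), \dots, z(da) \}.
\end{equation}
This is clear for the empty word. If it holds for $a$, then the $1$-lifts of $e(a, j)$ are
the paths $e(ia, j)$, $1 \leq i \leq d$, and looking at their endpoints gives it for $aj$.

Lemma \ref{L:shrink}, applied to $\gamma_1, \dots, \gamma_d$, and \eqref{E:contr} give a
constant $C_1$ with $\rho(z(a), z(aj)) \leq C_1 \theta^{|a|}$ for all $a$ and $j$. Hence
$\pi(\omega) := \lim_n z(\omega|n)$ exists in $X$, and
$$\rho(\pi(\omega), z(\omega|n)) \leq \frac{C_1 \theta^n}{1 - \theta}.$$
If $\omega|n = \omega'|n$, then $\rho(\pi(\omega), \pi(\omega'))$ is at most twice this
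bound, so $\pi$ is H\"older continuous.

Now put $a = \omega|n$ in \eqref{E:finite} and let $n \to \infty$. Continuity of $f$ gives
$f(\pi(i\omega)) = \pi(\omega)$ for every $i$. Conversely, let $f(y) = \pi(\omega)$, and
let $O$ be a compact neighborhood of $y$ in $W_1$. Since $f$ is open, $f(O)$ contains
$z(\omega|n)$ for all large $n$. By \eqref{E:finite}, there is $i$ such that
$z(i(\omega|n)) \in O$ for infinitely many $n$, and so $\pi(i\omega) \in O$. As $O$ is
arbitrary, $y$ is one of the points $\pi(i\omega)$. This proves \eqref{E:key}.

By \eqref{E:key}, the compact set $\pi(\Sigma)$ contains all iterated preimages of each of
its points. These are dense in $X$ by [Irreducibility], so $\pi(\Sigma) = X$.
\end{proof}

\section{No entropy drop away from the branch values} \label{S:entropy}

We use two standard facts about a finite measurable partition $\xi$
\cite[Chapter 4]{Walters}. First, if $\nu$ is $T$-invariant, then
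$h_\nu(T, \xi) = H_\nu(\xi \mid \bigvee_{j \geq 1} T^{-j} \xi)$. Second, if the
$\sigma$-algebras $\mathcal{G}_k$ increase to $\mathcal{G}$, then
$H_\nu(\xi \mid \mathcal{G}_k) \to H_\nu(\xi \mid \mathcal{G})$.

\begin{lemma} \label{L:no-drop}
Let $\nu$ be a $T$-invariant probability measure and $\mu := \pi_\star \nu$. If
$\mu(V_f \cap X) = 0$, then $h_\mu(f) = h_\nu(T)$.
\end{lemma}

\begin{proof}
Entropy does not increase under factors, so we must show that $h_\nu(T) \leq h_\mu(f)$.
Let $\mathcal{B}_\Sigma$ and $\mathcal{B}_X$ be the Borel $\sigma$-algebras, let
$\mathcal{F} := T^{-1} \mathcal{B}_\Sigma$, and let $\mathcal{A}$ be the partition of
$\Sigma$ by the first symbol. As $\mathcal{A}$ is a generator,
$h_\nu(T) = H_\nu(\mathcal{A} \mid \mathcal{F})$.

For $\nu$-almost every $\omega$, the point $\pi(T\omega)$ is not a branch value, so by
\eqref{E:key} the $d$ points $\pi(i \, T\omega)$ are distinct. For such $\omega$,
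$$\omega_1 = i \iff \pi(\omega) = \pi(i \, T\omega).$$
The right side is a closed condition on the pair $(\pi(\omega), T\omega)$. Therefore
$H_\nu(\mathcal{A} \mid \pi^{-1} \mathcal{B}_X \vee \mathcal{F}) = 0$.

Choose an increasing sequence of finite partitions $\xi_k$ of $X$ which generates
$\mathcal{B}_X$. Then
$$h_\nu(T) = H_\nu(\mathcal{A} \mid \mathcal{F})
\leq H_\nu(\pi^{-1} \xi_k \mid \mathcal{F}) + H_\nu(\mathcal{A} \mid \pi^{-1} \xi_k \vee \mathcal{F}).$$
The second term tends to $0$ as $k \to \infty$. Since $\mathcal{F}$ contains
$\bigvee_{j \geq 1} T^{-j} \pi^{-1} \xi_k$, the first term is at most
$h_\nu(T, \pi^{-1} \xi_k) = h_\mu(f, \xi_k) \leq h_\mu(f)$.
\end{proof}

\section{Equilibrium states and statistical laws} \label{S:eq}

If $\varphi : X \to \R$ is H\"older continuous, then so is $\varphi \circ \pi$. We denote
the equilibrium state of $\varphi \circ \pi$ by $\nu_\varphi$.

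\begin{proposition} \label{P:eq}
The measure $\mu_\varphi := \pi_\star \nu_\varphi$ is the only equilibrium state of
$\varphi$, and $P_{top}(\varphi) = P_{top}(\varphi \circ \pi)$. Moreover, $\nu_\varphi$ is
the only $T$-invariant probability measure which projects to $\mu_\varphi$.
\end{proposition}

\begin{proof}
We first check that $\mu_\varphi$ has no atoms (a similar use of full support appears in
\cite[Section 5]{DPTUZ}). By Poincar\'e recurrence an atom $x$ would be periodic, say of
period $p$. Being a factor of $\nu_\varphi$, the measure $\mu_\varphi$ is mixing, so
$$\mu_\varphi(\{x\}) = \mu_\varphi(\{x\} \cap f^{-np} \{x\}) \longrightarrow \mu_\varphi(\{x\})^2.$$
Thus $\mu_\varphi(\{x\}) = 1$. This is impossible, because $\nu_\varphi$ is positive on
the non-empty open set $\pi^{-1}(X \setminus \{x\})$. Since $V_f$ is finite,
Lemma \ref{L:no-drop} now gives $h_{\mu_\varphi}(f) = h_{\nu_\varphi}(T)$.

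Next, every $f$-invariant probability measure $\mu$ on $X$ equals $\pi_\star \nu$ for some
$T$-invariant $\nu$. Indeed, the images under $\pi_\star$ of the probability measures on
$\Sigma$ form a weak$^*$ compact convex set. It contains all Dirac masses, hence all
probability measures on $X$. If $\pi_\star \nu' = \mu$, we take for $\nu$ a limit point of
$\frac1n \sum_{j=0}^{n-1} T^j_\star \nu'$.

For any $T$-invariant $\nu$ and $\mu = \pi_\star \nu$ we have
$$h_\mu(f) + \int \varphi \, d\mu
\;\leq\; h_\nu(T) + \int \varphi \circ \pi \, d\nu
\;\leq\; P_{top}(\varphi \circ \pi).$$
The second inequality is strict unless $\nu = \nu_\varphi$, and for $\nu = \nu_\varphi$
both are equalities. All three assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} (1)--(5)]
Claim (1) is part of Proposition \ref{P:eq}. Since
$\psi \circ f^n \circ \pi = (\psi \circ \pi) \circ T^n$, the process
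$(\psi \circ f^n)_{n \geq 0}$ under $\mu_\varphi$ has the same law as the process
$((\psi \circ \pi) \circ T^n)_{n \geq 0}$ under $\nu_\varphi$. So the existence of
$\sigma^2$ and claims (2) and (3) follow from Theorem \ref{T:shift}. So does (5), because
by Proposition \ref{P:eq}, applied to $\varphi$ and to $\varphi + t\psi$, the number $a_t$
and the two pressures are the same on $X$ as on $\Sigma$.

For (4), let $\kappa$ be a H\"older exponent of $\pi$. Composition with $\pi$ preserves
integrals and $L^1$ norms, and
$\Vert \underline{\psi} \circ \pi \Vert_{\beta\kappa} \leq C \Vert \underline{\psi} \Vert_\beta$
with $C$ independent of $\psi$. It remains to apply (4) on $\Sigma$, with the exponent
$\beta\kappa$, to $\psi \circ \pi$ and $\chi \circ \pi$.
\end{proof}

\section{The cohomological equation} \label{S:cohom}

For $u : X \to \R$, we write $\osc_U u$ for the oscillation of $u$ on $U \cap X$.

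\begin{proposition} \label{P:descend}
Let $\eta : X \to \R$ be $\beta$-H\"older, and suppose that $\eta \circ \pi = v \circ T - v$
with $v : \Sigma \to \R$ continuous. Then $v = u \circ \pi$ for a continuous function
$u : X \to \R$ with $\eta = u \circ f - u$. Moreover, with $\tau := \theta^\beta < 1$,
there is $C_2$ such that
\begin{equation} \label{E:osc}
\osc_U u \leq C_2 \tau^m \qquad \text{for all } m \geq 0,\ U \in \cU_m.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\min v = 0$. For $x \in X$, set
$$u_n(x) := \max \{ S_n \eta(y) \ : \ f^n(y) = x \}.$$
Iterating \eqref{E:key} gives $f^{-n}(\pi(\omega)) = \{ \pi(a\omega) : |a| = n \}$, and the
sum $S_n \eta(\pi(a\omega))$ telescopes to $v(\omega) - v(a\omega)$. Hence
$$u_n(\pi(\omega)) = v(\omega) - \min_{|a| = n} v(a\omega) \longrightarrow v(\omega),$$
because the points $a\omega$ with $|a| = n$ are $2^{-n}$-dense in $\Sigma$. As $\pi$ is
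onto, $u := \lim_n u_n$ exists on all of $X$. It satisfies $u \circ \pi = v$, and
consequently $\eta = u \circ f - u$.

Let $U \in \cU_m$ and $x, x' \in U \cap X$. Choose $y \in f^{-n}(x)$ with
$S_n \eta(y) = u_n(x)$. By (F2), the component of $f^{-n}(U)$ containing $y$ also contains
a point $y' \in f^{-n}(x')$. For $0 \leq j < n$, the points $f^j(y), f^j(y') \in X$ lie in
a common element of $\cU_{m+n-j}$. By \eqref{E:contr},
$$u_n(x) - u_n(x') \leq S_n \eta(y) - S_n \eta(y')
\leq \Vert \eta \Vert_\beta \, C_0^\beta \sum_{j=0}^{n-1} \tau^{m+n-j}
\leq \frac{\Vert \eta \Vert_\beta \, C_0^\beta}{1 - \tau} \, \tau^m.$$
Letting $n \to \infty$ proves \eqref{E:osc}. Since each $\cU_m$ is an open cover of $X$,
it follows that $u$ is continuous.
\end{proof}

We now recall the visual metrics of \cite[Chapter 3]{HP}. Put $\cU_{-1} := \{X\}$. Let
$\Gamma$ be the graph whose vertices of level $n \geq -1$ are the elements of $\cU_n$. Two
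vertices are adjacent if their levels differ by at most one and they share a point of $X$.
This graph is Gromov hyperbolic, and its boundary is identified with $X$ by representing a
point $x$ by any ray $(U_n)$ with $x \in U_n \in \cU_n$. If $(U'_n)$ represents $x'$, then
the Gromov product of $x$ and $x'$ is, up to a bounded error,
$$(x | x') := \liminf_{n \to \infty} \left( n - \tfrac12 \operatorname{dist}_\Gamma(U_n, U'_n) \right).$$
A \emph{visual metric} is a metric on $X$ which is comparable, up to multiplicative
constants, to $e^{-\epsilon (x|x')}$ for some $\epsilon > 0$.

\begin{lemma} \label{L:visual}
A continuous function $u : X \to \R$ satisfying \eqref{E:osc} is H\"older continuous for
every visual metric.
\end{lemma}

\begin{proof}
After enlarging $C_2$, we have \eqref{E:osc} for $m = -1$ as well. With the notation
above, let $V_0, \dots, V_\ell$ be a shortest path in $\Gamma$ from $U_n$ to $U'_n$. The
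level of $V_s$ is at least
$$n - \min(s, \ell - s) = (n - \ell/2) + |s - \ell/2|.$$
Consecutive sets $V_s$ share a point of $X$, so
$$|u(x) - u(x')| \leq \sum_{s=0}^{\ell} \osc_{V_s} u \leq \frac{2 C_2}{1 - \tau} \, \tau^{n - \ell/2}.$$
Letting $n \to \infty$, we bound $|u(x) - u(x')|$ by a constant times $\tau^{(x|x')}$,
which is a fixed positive power of $e^{-\epsilon(x|x')}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:main}]
Let $\eta : X \to \R$ be H\"older continuous. If $u$ is a continuous solution of
$\eta = u \circ f - u$, then $v = u \circ \pi$ is a continuous solution of
$\eta \circ \pi = v \circ T - v$. By Proposition \ref{P:descend}, every continuous
solution $v$ arises in this way, and the corresponding $u$ satisfies \eqref{E:osc}. So one
equation has a continuous solution if and only if the other does, and by
Lemma \ref{L:visual} every continuous solution $u$ is H\"older continuous for every visual
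metric.

The variance $\sigma^2$ is the same for $\psi$ as for $\psi \circ \pi$. Hence (6) follows
from Theorem \ref{T:shift} by taking $\eta = \underline{\psi}$. By the last assertion of
Proposition \ref{P:eq}, the equality $\mu_{\varphi_1} = \mu_{\varphi_2}$ is equivalent to
$\nu_{\varphi_1} = \nu_{\varphi_2}$. Hence (7) follows from Theorem \ref{T:shift} by
taking $\eta = \varphi_1 - \varphi_2 - K$.
\end{proof}

\begin{remark}
Functions satisfying \eqref{E:osc} for some $\tau < 1$ are called \emph{topologically
H\"older} in \cite{DPTUZ}, where it is noted that they may also serve as potentials and
observables. This is contained in Theorem \ref{T:main}: if $\varphi$ and $\psi$ are such
functions, then $\rho(x, x') + |\varphi(x) - \varphi(x')| + |\psi(x) - \psi(x')|$ is an
exponentially contracting metric, inducing the same topology, for which both are Lipschitz.
\end{remark}

\end{document}
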